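\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\HH}{HH}
\newcommand{\D}{\mathscr D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sse}{\stackrel{\mathrm s}{\sim}}
\newcommand{\ep}{\varepsilon}

\title{Abstract tilting theory for products of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Groth and \v{S}\v{t}ov\'{\i}\v{c}ek classified trees with one branching point up to strong stable equivalence, and showed that the commutative square is equivalent to $D_4$. We extend this classification to finite products of finite connected acyclic quivers. Once $D_4,E_6,E_8$ are replaced by $A_2\times A_2$, $A_2\times A_3$, $A_2\times A_4$, all factors other than wild trees are determined up to order and reflections, already by the derived category over one field. So are the wild trees, provided that on both sides each of them has a single branching point or a growth number multiplicatively independent of those of the other wild trees.

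The main tool is a reconstruction theorem: a wild quiver can be recovered from a power of its Auslander--Reiten translation, acting on representations with coefficients in any finite-dimensional algebra of finite global dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When do two shapes have the same derived representation theory? For finite acyclic quivers over a field, Happel \cite{Ha} proved that this happens precisely when the quivers differ by reflections at sinks and sources.

Groth and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS1} asked the question for all stable homotopy theories at once. They call small categories $A$ and $A'$ \emph{strongly stably equivalent}, $A\sse A'$, if there are equivalences $\D^A\simeq\D^{A'}$ for all stable derivators $\D$, pseudo-natural in exact morphisms. Their classification theorem says that two trees with at most one branching point are so equivalent exactly when they have the same underlying graph. Their later reflection functors \cite{GS2,GS3}, combined with Happel's theorem, settle the case of two arbitrary finite acyclic quivers. See \cite{DJW,Sa} for $\infty$-categorical developments.

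Strong stable equivalence is compatible with products, and \cite[\S9]{GS1} contains a relation between products which does not come from reflections. It is the first of the three relations
\begin{equation}\label{eq:ADE}
A_2\times A_2\sse D_4,\qquad A_2\times A_3\sse E_6,\qquad A_2\times A_4\sse E_8,
\end{equation}
which are well known over fields (see \cite{La}). Are there any others? Hille and M\"uller \cite{HM} showed by means of Coxeter polynomials that there are none among products of quivers of type $A$. Since different quivers can share a Coxeter polynomial, the general question needs other methods.

Suppose that two products of quivers are derived equivalent over some field, and that \eqref{eq:ADE} has been used to remove $D_4,E_6,E_8$. We prove the following (Theorem~\ref{thm:invariants}).
\begin{enumerate}
\item The products have the same number of factors, and all factors which are not wild trees agree up to order and reflections. This needs no hypothesis.
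\item The wild trees agree as well if, on both sides, each of them has a single branching point or is \emph{independent}. The latter means that no positive power of its growth number, the spectral radius of its Coxeter transformation, lies in the group generated by the growth numbers of the other wild tree factors.
\end{enumerate}
Under the hypothesis in (2) this is a complete classification up to strong stable equivalence (Theorem~\ref{thm:main}). It covers all products of the trees treated in \cite{GS1}, and all products with at most one wild tree among the factors. We have not been able to decide whether the hypothesis can be dropped (Remark~\ref{rmk:open}).

The main difficulty is that a derived equivalence commutes with the product of the Auslander--Reiten translations of all factors, but has no evident reason to respect them one at a time. We determine how a bimodule complex grows under the individual translations, also with weights coming from a grading. In favorable cases this shows that a certain orbit is bounded, hence periodic over a finite field. The reconstruction theorem (Theorem~\ref{thm:reconstruct}) then identifies the corresponding factors.

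In \S\ref{sec:review} we collect the results which we use without proof. In \S\ref{sec:ladders} we establish \eqref{eq:ADE} for stable derivators. In \S\ref{sec:reconstruct} we prove the reconstruction theorem. The growth estimates are obtained in \S\ref{sec:growth} and applied in \S\ref{sec:link}. In \S\ref{sec:HH} we treat Dynkin quivers, Euclidean quivers and trees with one branching point, and in \S\ref{sec:main} we assemble the classification.

\section{Review of quivers and derived equivalences}\label{sec:review}

A \textbf{quiver} is always finite, connected, acyclic, and has at least one arrow. We identify it with its free category. It is Dynkin, Euclidean or wild. We write $Q\approx Q'$ if $Q'$ arises from $Q$ by reflections and isomorphisms. Any two orientations of a tree are so related, and $Q\approx Q'$ if and only if the translation quivers $\bZ Q$ and $\bZ Q'$ are isomorphic \cite[I.5]{Ha}. Moreover $Q\approx Q'$ implies $Q\sse Q'$ \cite{GS3}, and $\sse$ is compatible with products \cite[\S5]{GS1}.

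For $A=Q_1\times\dots\times Q_n$ and a field $k$ we have $kA=kQ_1\otimes\dots\otimes kQ_n$. Derived equivalences are $k$-linear, and tensor products of complexes are derived. By Rickard \cite{Ric}, derived equivalent finite-dimensional algebras $R,R'$ admit an invertible complex $Z$ of $R$-$R'$-bimodules, and
\begin{equation}\label{eq:serre}
R^*\otimes_RZ\cong Z\otimes_{R'}R'^*.
\end{equation}

\begin{lem}\label{lem:finite}
Products of quivers which are derived equivalent over some field are derived equivalent over a finite field.
\end{lem}
\begin{proof}
The algebras and finite projective bimodule resolutions of them are defined over $\bZ$. Represent $Z$ and $Z^{-1}$ by bounded complexes of finitely generated projective bimodules. These complexes, and the maps and homotopies exhibiting them as inverse, are defined over a finitely generated subring of the field. Reduce modulo a maximal ideal.
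\end{proof}

From now on $k$ is algebraically closed unless stated otherwise. For $\Lambda=kQ$ put $\omega=\Lambda^*[-1]$ and $\theta=\omega^{-1}$. These induce the translation $\tau$ of $D^b(\Lambda)$ and its inverse, and $\tau$ induces the Coxeter transformation $\Phi$ on dimension vectors. There is the standard resolution
\begin{equation}\label{eq:res}
0\to\bigoplus_{a\colon v\to w}\Lambda e_w\otimes e_v\Lambda\to\bigoplus_v\Lambda e_v\otimes e_v\Lambda\to\Lambda\to0,
\end{equation}
and $\RHom_{\Lambda^e}(\Lambda,\Lambda^e)=\theta[-1]$. Hence, naturally in the bimodule $L$,
\begin{equation}\label{eq:duality}
\HH^i(\Lambda,L)\cong\HH_{1-i}(\Lambda,\theta\otimes_\Lambda L).
\end{equation}

Let $Q$ be non-Dynkin. Then $\theta^m$ is a bimodule in degree zero for $m\geq0$. Let $\cP\subseteq D^b(\Lambda)$ be the additive closure of the objects $\tau^m\Lambda$, $m\in\bZ$. Its indecomposables are the preprojective modules and the objects $I[-1]$ with $I$ preinjective, and they form the translation quiver $\bZ Q^{\mathrm{op}}$. Every indecomposable of $D^b(\Lambda)$ is a shift of an object of $\cP$ or of a regular module.

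For wild $Q$ we use two results, both surveyed in \cite{Ke}. The first is due to Ringel \cite{Rin} and de la Pe\~na--Takane \cite{PT}, the second to Baer and Kerner.
\begin{itemize}
\item[(W1)] The spectral radius $\rho>1$ of $\Phi$, called the \textbf{growth number}, and $\rho^{-1}$ are simple eigenvalues with strictly positive eigenvectors $y^+,y^-$. All other eigenvalues have modulus strictly between them. Let $r_\pm$ be the corresponding eigenfunctionals with $r_\pm(y^\pm)=1$. Then $r_+$ is positive on nonzero modules without preprojective summands, and $r_-$ on nonzero modules without preinjective summands.
\item[(W2)] If $X\neq0$ has no preinjective and $Y\neq0$ no preprojective summands, then $\Hom(X,\tau^mY)\neq0$ and $\Ext^1(X,\tau^mY)=0$ for $m\gg0$.
\end{itemize}

\section{Abstract tilting theory for short ladders}\label{sec:ladders}

The argument for the square in \cite[\S9]{GS1} can be carried out inside a larger poset. Let $P$ be a finite poset, and let $z\in P$ have exactly two lower covers $x,y$, with $z=x\vee y$. Form $B=P\cup\{w\}$, where $w$ lies above the common lower bounds of $x,y$, and below all $p$ with $p\geq x$ or $p\geq y$. The \textbf{flip} of $P$ at $z$ is $B-\{z\}$, in which we rename $w$ as $z$. \textbf{Dual flips} are defined by reversing the order.

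\begin{lem}
A finite poset is strongly stably equivalent to its flips and dual flips.
\end{lem}
\begin{proof}
Let $\D$ be a stable derivator, and let $\D^{B,\mathrm{ex}}\subseteq\D^B$ consist of the diagrams whose square $w,x,y,z$ is bicartesian. Each element of $B_{<z}$ has a least upper bound in $\{w,x,y\}$. So the inclusion of this span into $B_{<z}$ is a right adjoint, hence homotopy final \cite[\S1]{Gr}. By the pointwise formula, the fully faithful left Kan extension from $B-\{z\}$ has essential image $\D^{B,\mathrm{ex}}$. As $z=x\vee y$, the dual argument applies to the right Kan extension from $B-\{w\}$. Thus both restrictions
\[
\D^{P}\leftarrow\D^{B,\mathrm{ex}}\to\D^{B-\{z\}}
\]
are equivalences, and they are pseudo-natural in exact morphisms.
\end{proof}

\begin{prop}\label{prop:ADE}
The relations \eqref{eq:ADE} hold.
\end{prop}
\begin{proof}
Write $A_2\times A_m$ as two chains $a_1<\dots<a_m$ and $b_1<\dots<b_m$ with $a_i<b_i$. For $m=2$, the flip at $b_2$ has type $D_4$. For $m=3$, flip at $b_3,b_2$ and then dually at $a_1$. The result has Hasse diagram
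\[
b_1>b_2<a_1<b_3<a_3,\qquad a_2<a_1,
\]
of type $E_6$. For $m=4$, flip at $b_4,b_3,b_2$ and then dually at $a_1,a_2$. This gives
\[
b_1>b_2<a_1<a_2<b_4<a_4,\qquad a_1<b_3<b_4,\qquad a_3<a_2.
\]
Flips at $b_4$ and $a_4$ now lead to $b_1>b_2<a_1<b_4<a_4<a_2>a_3$ with $a_4<b_3$, which has type $E_8$.
\end{proof}

\section{Recovering a wild quiver from its translation}\label{sec:reconstruct}

In this section $\Lambda=kQ$ is wild.

\subsection{Detecting regular modules}

We first need a variant of results of Baer and Lukas (see \cite{Ke,Lu}).

\begin{lem}\label{lem:prime}
Let $X,Y$ be as in {\rm(W2)}, let $U\subseteq X$ be a nonzero submodule, and let $W$ be a nonzero quotient of $Y$. For $m\gg0$ the map $\Hom(X,\tau^mY)\to\Hom(U,\tau^mW)$ is nonzero.
\end{lem}
\begin{proof}
Choose $U\subseteq U'\subseteq X$ such that $U'/U$ is preinjective and $X/U'$ has no preinjective summands. Write $\ker(Y\to W)=K\oplus P$, with $P$ preprojective and $K$ without preprojective summands, and put $W'=Y/K$. Our map factors as
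\begin{multline*}
\Hom(X,\tau^mY)\to\Hom(U',\tau^mY)\to\Hom(U',\tau^mW')\\
\to\Hom(U',\tau^mW)\to\Hom(U,\tau^mW).
\end{multline*}
Let $m\gg0$. By (W2) the first two maps are surjective and the middle group is nonzero. The last two maps are injective, since $\tau^mP[1]$ and $\tau^{-m}(U'/U)[-1]$ are modules.
\end{proof}

A class $\eta\in\HH^i(\Lambda,\theta^m)$ gives natural maps $\eta_X\colon X\to\tau^{-m}X[i]$.

\begin{lem}\label{lem:HH0}
We have $\HH^0(\Lambda,\theta^m)=0$ for $m\gg0$.
\end{lem}
\begin{proof}
Fix a regular module $M\neq0$. For $m\gg0$ we have $\Hom(M,\tau^{-m}M)=0$ by (W2) and Serre duality, so each $\zeta\in\HH^0(\Lambda,\theta^m)$ vanishes on all $\tau^lM$. By naturality, $g\zeta_\Lambda=0$ for all $g\colon\tau^{-m}\Lambda\to\tau^lM$. Lemma~\ref{lem:prime}, applied to the image of $\zeta_\Lambda$, forces $\zeta=0$.
\end{proof}

\begin{lem}\label{lem:detect}
For every regular module $M\neq0$ and every $N\geq1$ there are a positive multiple $m$ of $N$ and $\eta\in\HH^1(\Lambda,\theta^m)$ with $\eta_M\neq0$.
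\end{lem}
\begin{proof}
Let $I_m\subseteq\End_k(M)$ be spanned by the maps $g(x\otimes-)$, where $x\in\theta^m$ and $g\colon\theta^m\otimes_\Lambda M\to M$ is $\Lambda$-linear. Then $I_mI_l\subseteq I_{m+l}$, so $\sum_{j\geq0}I_{jN}$ is an algebra containing the image of $\Lambda$. By Lemma~\ref{lem:prime} with $W=M/U$, it leaves no proper nonzero subspace $U$ invariant. By Burnside's theorem it is $\End_k(M)$. The ideal $\sum_{j\geq1}I_{jN+1}$ is nonzero by (W2), so it is $\End_k(M)$ too. Hence there are $m=jN>0$, elements $x\in\theta$ and $y\in\theta^m$, and a map $g$ such that $g(x\otimes y\otimes-)$ has nonzero trace.

By \eqref{eq:duality}, $\HH^1(\Lambda,L)$ is the ordinary tensor product $\theta\otimes_{\Lambda^e}L$. Under this identification $\eta\mapsto\eta_M$ is the map
\[
\theta\otimes_{\Lambda^e}\theta^m\to\theta\otimes_{\Lambda^e}\Hom_k(M,\theta^m\otimes_\Lambda M)=\Ext^1_\Lambda(M,\tau^{-m}M).
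\]
The formula $x\otimes h\mapsto\operatorname{tr}g(x\otimes h(-))$ defines a functional on the target, and this functional is nonzero on the image of $\eta=x\otimes y$.
\end{proof}

\subsection{Representations with coefficients}

Let $B\neq0$ be a finite-dimensional algebra of finite global dimension. Fix $N$ such that $\HH^0(\Lambda,\theta^m)=0$ for all positive multiples $m$ of $N$. Write $\sigma$ for the bimodule $\theta^N\otimes B$ and for the autoequivalence of $D^b(\Lambda\otimes B)$ which it induces. Consider the full subcategory
\[
\cV=\{X\in D^b(\Lambda\otimes B)\mid\eta_X=0\text{ for all }\eta\in\HH^1(\Lambda\otimes B,\sigma^m),\ m\geq1\}.
\]
It is stable under $\sigma^{\pm1}$. By the K\"unneth formula the group in question is $\HH^1(\Lambda,\theta^{Nm})\otimes Z(B)$. Since $\Hom(V,\tau^{-Nm}V[1])=0$ for indecomposable $V\in\cP$, the category $\cV$ contains $V\otimes T$ for all $V\in\cP$ and $T\in D^b(B)$.

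An object $X$ has components $X_v=e_vX\in D^b(B)$, and we regard $\Hom(T,X)=\bigoplus_v\Hom_{D^b(B)}(T,X_v)$ as a $\Lambda$-module. Call $X$ \textbf{normalized} if this module is preprojective for every $T\in D^b(B)$.

\begin{lem}
If $X\in\cV$, then $\sigma^mX$ is normalized for $m\gg0$.
\end{lem}
\begin{proof}
Put $G(T)=\RHom_B(T,X)\in D^b(\Lambda)$. All classes in $\HH^1(\Lambda,\theta^{Nm})$, $m\geq1$, vanish on $G(T)$. By Lemma~\ref{lem:detect}, $G(T)=\bigoplus_jG^j(T)[-j]$ with $G^j(T)\in\cP$. As $G^j(T)=G^0(T[-j])$, it suffices to find one power of $\tau^{-1}$ which turns every $G^0(T)$ into a module.

By (W1), almost all translates of a nonzero regular module are sincere. So there is a regular module $M$, a sum of two such translates, all of whose translates are sincere. By Serre duality, for $0\neq V\in\cP$ the group $\Hom(M[-1],V[j])$ is nonzero exactly when $j=0$. Put $T_0=\RHom_\Lambda(M[-1],X)$. Then
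\[
\Hom(T,T_0)=\Hom(M[-1],G(T))=\Hom(M[-1],G^0(T)).
\]
A basis of $\Hom(T,T_0)$ gives a map $T\to T_0^d$. The induced map $G^0(T_0)^d\to G^0(T)$ becomes surjective under $\Hom(M[-1],-)$. Therefore every indecomposable summand of $G^0(T)$ receives a nonzero map from $G^0(T_0)$. A module has no nonzero maps to objects $I[-1]$, so any power of $\tau^{-1}$ which turns $G^0(T_0)$ into a module will do.
\end{proof}

For indecomposable $T\in D^b(B)$ let $S_T=\Hom(T,-)/\mathrm{rad}(T,-)$. For normalized $X$ let $V_T(X)$ be the representation $v\mapsto S_T(X_v)$. It is nonzero only for the finitely many summands $T$ of the $X_v$. If $T\to E\to T'\to T[1]$ is an Auslander--Reiten triangle, then $V_T(X)$ is the cokernel of $\Hom(E,X)\to\Hom(T,X)$. It embeds in $\Hom(T'[-1],X)$ and is therefore preprojective. Right exactness of $\theta^N\otimes_\Lambda-$ gives $V_T(\sigma X)=\tau^{-N}V_T(X)$. This rule extends the definition of $V_T(X)\in\cP$ to all $X\in\cV$. Note that $V_U(V\otimes T)$ is $V$ if $U\cong T$, and zero otherwise.

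\begin{lem}\label{lem:formula}
For $X,Y\in\cV$ and $m\gg0$,
\[
\dim\Hom(Y,\sigma^mX)=\sum_{U,T}\dim\Hom(U,T)\cdot\dim\Hom(V_U(Y),\tau^{-Nm}V_T(X)).
\]
\end{lem}
\begin{proof}
We may assume that $X,Y$ are normalized. Put $X'=\sigma^mX$, with $m$ so large that all groups $\Ext^1(V_U(Y),V_T(X'))$ vanish. Let $\mathcal C$ be the additive closure of the $X'_v$ and $Y_v$. For a bilinear functor $H$ on $\mathcal C^{\mathrm{op}}\times\mathcal C$ consider
\[
d_H\colon\bigoplus_vH(Y_v,X'_v)\to\bigoplus_{a\colon v\to w}H(Y_v,X'_w),\qquad(f_v)\mapsto(X'_af_v-f_wY_a).
\]
For the simple functor $H=\Hom_k(S_U-,S_T-)$, this map is surjective with kernel $\Hom(V_U(Y),V_T(X'))$. The functor $H^j=\Hom(-,-[j])$ has finite length, and this simple functor occurs in it $\dim\Hom(U,T[j])$ times. By the snake lemma every $d_{H^j}$ is surjective, and $\dim\ker d_{H^0}$ is the asserted sum. The long exact sequence coming from \eqref{eq:res} identifies this kernel with $\Hom(Y,X')$.
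\end{proof}

\begin{thm}\label{thm:reconstruct}
Let $\Lambda=kQ$ and $\Lambda'=kQ'$ be wild with the same growth number, and let $B,B'$ be nonzero finite-dimensional algebras of finite global dimension. Suppose that an invertible complex $Z$ of $(\Lambda\otimes B)$-$(\Lambda'\otimes B')$-bimodules satisfies $\omega^N\otimes_\Lambda Z\cong Z\otimes_{\Lambda'}\omega'^N$ for some $N\geq1$. Then $Q\approx Q'$.
\end{thm}
\begin{proof}
Replace $N$ by a multiple, so that $\cV$ and $\cV'$ are defined. Conjugation by $Z$ identifies the Hochschild classes used in their definitions. Thus $Z$ induces an equivalence $\cV'\simeq\cV$ which intertwines $\sigma'$ and $\sigma$.

For $V,W\in\cP$, (W1) gives $\rho^{-m}\dim\Hom(V,\tau^{-m}W)\to\ell(V)r_-(W)$, where $\ell$ is additive and $\ell(\tau^a\Lambda e_v)=\rho^ay^-_v$. Both $\ell$ and $r_-$ are positive on nonzero objects of $\cP$. By Lemma~\ref{lem:formula}, each $X\in\cV$ defines a function on $\cV$,
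\[
h_X(Y)=\lim_{m\to\infty}\frac{\dim\Hom(Y,\sigma^mX)}{\rho^{Nm}},\qquad\text{and}\qquad h_X=\sum_T\frac{r_-(V_T(X))}{r_-(\Lambda)}\,h_{\Lambda\otimes T}.
\]

The functions $h_{\Lambda\otimes T}$ are linearly independent, by an argument which goes back to Auslander (compare \cite{JSZ}). Indeed, evaluating a finite relation at $\Lambda\otimes U$ gives $\sum_Tc_T\dim\Hom(U,T)=0$ for all $U$. The alternating sum of these equations over an Auslander--Reiten triangle starting in $U$ reads $c_U+c_{U[1]}=0$. As the shifts of $U$ are pairwise non-isomorphic, all $c_U$ vanish.

Hence the $h_{\Lambda\otimes T}$ span exactly the extremal rays of the cone generated by all $h_X$. The objects $X$ belonging to the ray of $T$ form the full subcategory $\cV_T$ defined by $V_U(X)=0$ for $U\not\cong T$. It follows that $Z$ maps each $\cV'_{T'}$ onto some $\cV_T$.

Suppose that $T$ satisfies
\begin{equation}\label{eq:brick}
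\End(T)=k\qquad\text{and}\qquad\Hom(T,T[-1])=0.
\end{equation}
Then $-\otimes T\colon\cP\to\cV_T$ is fully faithful by the K\"unneth formula. It is also essentially surjective. For if $X\in\cV_T$ is normalized, each $X_v$ is a sum of copies of $T$. The module $V=\Hom(T,X)$ is a summand of $\RHom_B(T,X)$, and the adjoint map $V\otimes T\to X$ is an isomorphism at each vertex.

Now let $T'$ be a simple $B'$-module. It satisfies \eqref{eq:brick}, so $\cP'\simeq\cV'_{T'}\simeq\cV_T$ for some $T$. The indecomposable object $\Lambda e_v\otimes T$ corresponds to $V'\otimes T'$ with $V'\in\cP'$ indecomposable. Since $\Lambda e_v$ and $V'$ are exceptional, $T$ and $T'$ have the same self-extensions in all degrees. So $T$ satisfies \eqref{eq:brick}, and $\cP'\simeq\cP$ as $k$-linear categories. Such an equivalence preserves irreducible maps. It also preserves $\tau$ on objects, as $\tau V$ is the kernel in $\cP$ of the minimal right almost split map ending in $V$. Hence $\bZ Q^{\mathrm{op}}\cong\bZ Q'^{\mathrm{op}}$, and $Q\approx Q'$.
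\end{proof}

\section{Growth under Auslander--Reiten translations}\label{sec:growth}

A \textbf{grading} of $Q$ assigns an integer degree to each arrow. It is \textbf{essential} if it is not of the form $\deg(v\to w)=h(w)-h(v)$. An essentially graded quiver is not a tree, so it is wild or of type $\widetilde A$. For $t>0$ and a complex $X$ of graded modules put
\[
\|X\|_t=\sum_{j,d}t^d\dim H^j(X)_d.
\]
We write $f\asymp g$ if each function is bounded by a constant multiple of the other.

Let $J_t$ be the matrix with $(w,v)$-entry $\sum_{a\colon v\to w}t^{\deg a}$. On dimension vectors weighted in the same way, $\tau$ acts by $\Phi_t=-(1-J_{1/t}^{\top})^{-1}(1-J_t)$, as one checks on the projectives. Thus
\begin{equation}\label{eq:eigen}
\Phi_ty=\mu y\quad\Longleftrightarrow\quad(J_t+\mu J_{1/t}^\top)y=(1+\mu)y.
\end{equation}

\begin{lem}\label{lem:cone}
Let $Q$ be wild, and let $x$ be a real vector with $\Phi^ax\geq0$ for all $a\in\bZ$. If $r_+(x)=r_-(x)=0$, then $x=0$.
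\end{lem}
\begin{proof}
The vectors satisfying these conditions form a closed, pointed, $\Phi$-stable convex cone. If it is nonzero, Brouwer's theorem provides an eigenvector $z$ in it, whose eigenvalue satisfies $\rho^{-1}<\mu<\rho$. The matrix $L_\mu=(J_1+\mu J_1^\top)/(1+\mu)$ is irreducible and fixes $z$, so $z>0$. It is a convex combination of $L_\rho$ and $L_{1/\rho}=L_\rho^\top$.

We use an inequality of Friedland and Karlin \cite{FK}. The matrix $\pi_{vw}=y^-_v(L_\rho)_{vw}y^+_w$ has row sums and column sums $\pi_v=y_v^-y_v^+$. The vector $q_v=z_v/y^+_v$ is not constant, so
\[
\sum_v\pi_v\frac{(L_\rho z)_v}{z_v}=\sum_{v,w}\pi_{vw}\frac{q_w}{q_v}>\sum_{v,w}\pi_{vw}\Big(1+\log\frac{q_w}{q_v}\Big)=\sum_v\pi_v.
\]
By symmetry the same holds for $L_{1/\rho}$, and hence for $L_\mu$. This contradicts $L_\mu z=z$.
\end{proof}

Call a graded quiver \textbf{hyperbolic at $t$}, with \textbf{rates} $\lambda^+>\lambda^->0$, if there is a constant $C$ with the following property. For every bounded complex $X$ of finite-dimensional graded modules there are $\alpha,\beta\geq0$ such that $\|\tau^aX\|_t$ is within a factor $C$ of $\alpha(\lambda^+)^a+\beta(\lambda^-)^a$ for all $a\in\bZ$, and $\alpha,\beta>0$ for $X=\Lambda$. We put $\kappa=\lambda^+/\lambda^->1$.

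\begin{lem}\label{lem:hyperbolic}
A graded wild quiver is hyperbolic at all $t$ near $1$, with rates analytic in $t$ and $\lambda^\pm(1)=\rho^{\pm1}$. An essentially graded quiver of type $\widetilde A_{p,q}$ is hyperbolic at all $t\neq1$, with rates $t^{d/p}$ and $t^{-d/q}$ in some order, for a fixed $d\neq0$.
\end{lem}
\begin{proof}
As $\Lambda$ is hereditary, it suffices to consider indecomposable graded modules $X$. Then $\|\tau^aX\|_t$ is the $\ell^1$-norm $|\Phi_t^ax|$, where $x$ is the weighted dimension vector.

In type $\widetilde A_{p,q}$, let $d$ be the signed degree of the cycle. By \eqref{eq:eigen}, $\Phi_t$ has characteristic polynomial $(\mu^p-t^d)(\mu^q-t^{-d})$. So it is diagonalizable with eigenvalues of only two moduli, and the claim follows.

Let $Q$ be wild. For $t$ near $1$, the eigenvalues $\lambda^\pm$ of largest and smallest modulus remain simple, and they and their eigenfunctionals $r_\pm$ vary analytically. It suffices to show that $|x|\asymp|r_+(x)|+|r_-(x)|$, uniformly over all indecomposable complexes. Regular modules lie in the closed cone $\{x\mid\Phi_t^ax\geq0\text{ for all }a\}$. There the estimate holds for $t$ near $1$, since otherwise a limit of unit vectors as $t\to1$ would contradict Lemma~\ref{lem:cone}. The remaining vectors are multiples of $\Phi_t^ax$, where $x$ belongs to one of the finitely many $\Lambda e_v$. Here $r_+(x)r_-(x)\neq0$ by (W1) and continuity, while $|\Phi_t^ax|=O((\lambda^+)^a+(\lambda^-)^a)$.
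\end{proof}

The rates can be read off from $\|\omega^a\|_t$. So they are the same for left and right modules. Moreover $\log\lambda^+$ and $-\log\lambda^-$ are convex functions of $\log t$, being limits of such.

\begin{lem}\label{lem:nonconstant}
The product of the functions $\kappa(t)$ of a nonempty finite family of essentially graded quivers is not constant on any small interval with endpoint $1$.
\end{lem}
\begin{proof}
This is clear if all quivers have type $\widetilde A$. Otherwise constancy and convexity force $\lambda^+(t)=\rho t^{2e}$ for a wild member and some real $e$. Changing the signs of all degrees if necessary, we assume $e\geq0$. The eigenvector is positive for $t$ near $1$. So by \eqref{eq:eigen} the irreducible nonnegative matrix
\[
t^{-e}J_t+\rho t^eJ_{1/t}^\top
\]
has Perron eigenvalue $t^{-e}+\rho t^e$ on our interval, and by analyticity for all $t>0$.

In this matrix a step along an arrow $a$ has weight $t^{\deg a-e}$, and a step against it has weight $\rho t^{e-\deg a}$. As $t\to\infty$, the Perron eigenvalue grows like $t^{e'}$, where $e'$ is the largest mean exponent of a closed walk. So $e'=e$. If $e=0$, then by reversing walks we see that every closed walk has degree zero, and the grading is not essential. If $e>0$, reverse a closed walk of mean exponent $e$ and length $l$. As $Q$ is acyclic, the reversed walk contains a step against an arrow. So the Perron eigenvalue is at least $\rho^{1/l}t^{-e}$, which is false for small $t$.
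\end{proof}

\begin{lem}\label{lem:several}
Let $D\colon\bZ^r\to\mathbb R_{\geq0}$ and $\lambda_i^+>\lambda_i^->0$. Suppose that on every line in the $i$-th coordinate direction, $D$ is within a fixed factor $C$ of some $\alpha(\lambda_i^+)^{a_i}+\beta(\lambda_i^-)^{a_i}$ with $\alpha,\beta\geq0$. Then $D(a)\asymp\sum_{\ep\in E}\prod_i(\lambda_i^{\ep_i})^{a_i}$ for some $E\subseteq\{+,-\}^r$.
\end{lem}
\begin{proof}
Let $D_\pm$ be a pointwise subsequential limit of $(\lambda_1^\pm)^{-a_1}D(a_1,-)$ as $a_1\to\pm\infty$. On each line in the first direction, $D_+$ and $D_-$ are within a factor $C$ of $\alpha$ and $\beta$. Hence $D\asymp(\lambda_1^+)^{a_1}D_++(\lambda_1^-)^{a_1}D_-$. The hypothesis in the other directions survives scaling and pointwise limits, so we conclude by induction.
\end{proof}

\section{Linking the wild factors}\label{sec:link}

Let $A=\prod Q_i$ and $A'=\prod Q'_j$ be derived equivalent over a finite field $k_0$, with algebraic closure $k$. Put $R=kA$ and $R'=kA'$, and fix an invertible complex $Z$ defined over $k_0$.

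Suppose that the factors and $Z$ are graded, possibly trivially. Call a factor \textbf{active} if it is wild or essentially graded, and choose $t$ at which all active factors and their opposites are hyperbolic. Let $a,b$ be integer vectors indexed by the active factors, and write $\omega^a=\bigotimes_i\omega_i^{a_i}$. By Lemma~\ref{lem:several} there is a set $E_t$ of pairs of sign vectors with
\begin{equation}\label{eq:E}
D_t(a,b):=\|\omega^a\otimes Z\otimes\omega'^{-b}\|_t\asymp\sum_{(\ep,\delta)\in E_t}\prod_i(\lambda_i^{\ep_i})^{a_i}\prod_j(\lambda_j'^{\,\delta_j})^{-b_j}.
\end{equation}

\begin{lem}\label{lem:E}
\begin{enumerate}
\item Every $\ep$ and every $\delta$ occurs in some element of $E_t$.
\item For $(\ep,\delta)\in E_t$ we have $\prod_i\lambda_i^{\ep_i}=\prod_j\lambda_j'^{\,\delta_j}$.
\item $E_t$ contains the pair with all signs $+$ and the pair with all signs $-$. For $(\ep,\delta)\in E_t$ and either sign $s$, we have $\prod_{\ep_i=s}\kappa_i=\prod_{\delta_j=s}\kappa'_j$.
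\item If $\ep_i=\delta_j$ throughout $E_t$, then $\kappa_i=\kappa'_j$.
\end{enumerate}
\end{lem}
\begin{proof}
A finite projective bimodule resolution gives $\|X\otimes Y\|_t\leq C\|X\|_t\|Y\|_t$ for tensor products over $R$ or $R'$. As $Z$ is invertible,
\[
D_t(a,0)\asymp\|\omega^a\|_t\asymp\prod_i\big((\lambda_i^+)^{a_i}+(\lambda_i^-)^{a_i}\big).
\]
Taking $a=m\ep$ with $m\to\infty$ shows that $\ep$ occurs. The case of $\delta$ is symmetric.

The isomorphism \eqref{eq:serre} respects gradings, both sides being dual to $Z^{-1}$. So if all $a_i,b_j$ equal $m$, the complex in \eqref{eq:E} is, up to shift, $Z$ twisted by $\pm m$-th powers of the translations of the inactive factors. These factors are trivially graded and Dynkin or Euclidean, so the norm is bounded by a polynomial in $|m|$. Letting $m\to\pm\infty$ proves (2).

By (1) and (2), the largest values of the two sides of (2) agree, and so do the smallest. This gives the first claim in (3), and the second follows by division. For (4), take a pair in which $\ep$ has its only minus sign at $i$. Then (3) gives $\kappa_i\geq\kappa_j'$, and the converse is symmetric.
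\end{proof}

Write $D,E$ for $D_1,E_1$ in the case of trivial gradings, and $\mathbf e_i$ for the standard basis vectors. Wild factors $Q_i$ and $Q'_j$ are \textbf{linked} if $D(m\mathbf e_i,m\mathbf e_j)$ is bounded for $m\in\bZ$. By \eqref{eq:E} and Lemma~\ref{lem:E}(4), this holds if and only if $\ep_i=\delta_j$ throughout $E$, and it implies $\rho_i=\rho'_j$. By Lemma~\ref{lem:E}(1), each factor is linked to at most one other.

\begin{prop}\label{prop:linked}
If $Q_i$ and $Q'_j$ are linked, then $Q_i\approx Q'_j$.
\end{prop}
\begin{proof}
The complexes $\omega_i^m\otimes Z\otimes\omega_j'^{-m}$ are defined over $k_0$, and their cohomology has bounded total dimension. It also lies in a fixed range of degrees, since powers of $\omega$ have cohomology in degrees $0$ and $1$ and path algebras are hereditary. Over the finite field $k_0$ there are finitely many bimodules of each dimension, and all morphism sets in the bounded derived category are finite. So only finitely many isomorphism classes occur. Thus $\omega_i^N\otimes Z\cong Z\otimes\omega_j'^N$ for some $N\geq1$, and Theorem~\ref{thm:reconstruct} applies.
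\end{proof}

To find links we transport gradings. We use the following theorem of Rouquier \cite[Th\'eor\`eme~6.3]{Ro}: for every $\bZ$-grading of $R'$ there is a $\bZ$-grading of $R$ such that $Z$ is isomorphic to a complex of graded bimodules.

\begin{lem}\label{lem:transport}
Let the $Q'_j$ be graded. After twisting $Z$ by an automorphism of $R$ which does not change $D$, there are compatible gradings of the $Q_i$ and of $Z$, each $Q_i$ being trivially or essentially graded.
\end{lem}
\begin{proof}
Functors $A\to k^\times$ act on $R$ by rescaling morphisms. Let $H$ be the identity component of this group. A non-identity morphism of $A$ is determined by its endpoints and the arrows of the $Q_i$ which it involves, and $H$ detects these data. So the weight spaces of $H$ are the span of the identities and the lines spanned by the other morphisms. A torus containing $H$ preserves these spaces and, being connected, fixes the identities. Thus $H$ is a maximal torus of $\Aut(R)$.

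Rouquier's grading of $R$ is a cocharacter of $\Aut(R)$. It is therefore conjugate, by some $\varphi\in\Aut(R)^0$, to one given by a functor $A\to\bZ$. We twist $Z$ by $\varphi$. As $H^1(A,\bZ)=\bigoplus H^1(Q_i,\bZ)$, this functor is a sum of trivial or essential gradings of the $Q_i$ and a coboundary. The coboundary is removed by shifting the gradings of the summands $e_xZ$, $x\in A$.

It remains to see that $D$ is unchanged. The automorphisms of $\Lambda_i=kQ_i$ which fix the vertices form an open subset of $\bigoplus_{a\colon v\to w}e_w\Lambda_ie_v$, and the inner ones among them are conjugations by combinations of vertices. Comparison with \eqref{eq:res} gives $\dim\Out(\Lambda_i)\geq\dim\HH^1(\Lambda_i)$. On the other hand,
\[
\dim\Out(R)\leq\dim\HH^1(R)=\sum_i\dim\HH^1(\Lambda_i).
\]
The map $\prod\Out(\Lambda_i)^0\to\Out(R)^0$ is injective, by the Krull--Schmidt theorem for $\Lambda_i$-bimodules, and hence surjective. So, up to an inner automorphism, $\varphi$ is a tensor product of automorphisms of the $\Lambda_i$. Twisting by it commutes with every $\omega_i$.
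\end{proof}

\begin{thm}\label{thm:cycles}
Every wild factor of $A$ or $A'$ which is not a tree is linked.
\end{thm}
\begin{proof}
By symmetry consider such a factor $Q'_j$. Give degree one to an arrow on an unoriented cycle of $Q'_j$, and degree zero to all other arrows of all factors of $A'$. Apply Lemma~\ref{lem:transport}, and let $I$ be the set of $i$ for which $Q_i$ is essentially graded.

The rates are analytic on a small interval $(1,t_0)$. Choose $t$ in it such that each of the finitely many equations $\prod\lambda_i^{\ep_i}=\prod\lambda_l'^{\,\delta_l}$ which holds at $t$ holds on the whole interval. All equalities in Lemma~\ref{lem:E} are then identities of functions.

Let $(\ep,\delta)\in E_t$, and apply Lemma~\ref{lem:E}(3) with $s=-\delta_j$. The right hand side is constant. By Lemma~\ref{lem:nonconstant}, $\ep_i=\delta_j$ for all $i\in I$. Since every $\ep$ occurs, $I$ has at most one element. It is nonempty because $\prod\kappa_i=\prod\kappa'_l$ is not constant. So $I=\{i\}$, and $\kappa_i=\kappa'_j$ by Lemma~\ref{lem:E}(4). Passing to the limit at $1$, we see that $Q_i$ is wild with $\rho_i=\rho'_j$. The ratios $\lambda_i^\pm/\lambda_j'^{\pm}$ are constant by Lemma~\ref{lem:E}(2),(3), and hence equal to $1$.

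By \eqref{eq:E}, $D_t(m\mathbf e_i,m\mathbf e_j)$ is bounded. The same argument works at some $t'<1$, with the same $i$. Since $D\leq D_t+D_{t'}$, the factors $Q_i$ and $Q'_j$ are linked.
\end{proof}

Recall that a wild tree $Q_i$ is \textbf{independent} in $A$ if no positive power of $\rho_i$ lies in the group generated by the growth numbers of the other wild tree factors of $A$.

\begin{thm}\label{thm:independent}
Every independent wild tree factor of $A$ or $A'$ is linked.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:cycles}, the factors which are not trees cancel from Lemma~\ref{lem:E}(2). So on $E$ we have $\sum\ep_l\log\rho_l=\sum\delta_j\log\rho'_j$, with both sums over wild trees. Let $Q_i$ be independent. Choose a $\mathbb Q$-linear map $\mathbb R\to\mathbb Q$ which is $1$ on $\log\rho_i$ and $0$ on the other $\log\rho_l$, and let $c_j$ be its value on $\log\rho'_j$. Then $\ep_i=\sum\delta_jc_j$ on $E$. As every $\delta$ occurs, $\sum|c_j|=\sum c_j^2=1$, so exactly one $c_j$ is nonzero. The pair with all signs $+$ shows that $c_j=1$. Hence $\ep_i=\delta_j$ on $E$.
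\end{proof}

\section{Hochschild homology and the remaining factors}\label{sec:HH}

Call a product of quivers \textbf{reduced} if no factor has type $D_4$, $E_6$ or $E_8$. For a quiver $Q$ with $n_Q$ vertices put $u_Q(m)=\operatorname{tr}\Phi^{-m}$. For type $A$, the next lemma is essentially the theorem of Hille and M\"uller \cite{HM}.

\begin{lem}\label{lem:dynkin}
The functions $|u_Q|$ on the positive integers, for the Dynkin types other than $D_4,E_6,E_8$, vanish nowhere and are multiplicatively independent.
\end{lem}
\begin{proof}
The Coxeter polynomials of $A_{p-1}$, $D_{r+1}$ and $E_7$ are
\[
\frac{x^p-1}{x-1},\qquad(x+1)(x^r+1),\qquad\frac{(x+1)(x^9+1)}{x^3+1},
\]
where $p\geq3$ and $r\geq4$. Summing powers of the roots gives $|u_Q(m)|=\prod_{d\mid m}\gamma(d)$, where $\gamma(d)=1$ except in the following cases.
\[
\begin{array}{lll}
A_{p-1}:&\gamma(p)=p-1,\\
D_{r+1},\ r\text{ odd}:&\gamma(r)=r+1,\\
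D_{r+1},\ r\text{ even}:&\gamma(r)=r-1,&\gamma(2r)=(r+1)/(r-1),\\
E_7:&\gamma(3)=2,&\gamma(9)=7/2.
\end{array}
\]
By M\"obius inversion, a multiplicative relation among the $|u_Q|$ holds among the $\gamma(d)$ for each $d$. For even $r$, the number $r-1>1$ is prime to $r+1$ and $2r-1$, so $d=2r$ shows that $D_{r+1}$ is not involved. Then $d=p$ excludes $A_{p-1}$ for even $p$. For odd $d\geq5$ the numbers $d-1,d+1$ are multiplicatively independent, and so are $8,10,7/2$. This leaves only $A_2$, which is excluded by $d=3$.
\end{proof}

For Euclidean quivers $u_Q$ may vanish, and we use the finer invariant
\[
p_Q(m)=\sum_j\dim\HH_j(\Lambda,\theta^m)\,x^j\in\bZ[x^{\pm1}].
\]
Its value at $x=-1$ is $u_Q(m)$, since the Euler characteristic of $\HH_*(\Lambda,L)$ equals the trace of $L$ on $K_0$ for projective bimodules $L$. By \eqref{eq:serre}, Hochschild homology with coefficients in powers of the Serre bimodule is a derived invariant, and it satisfies a K\"unneth formula; see also \cite[Appendix~A]{BFK}. For derived equivalent products with $n$ and $n'$ factors we obtain
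\begin{equation}\label{eq:HS}
\prod_ip_{Q_i}(m)=x^{(n-n')m}\prod_jp_{Q'_j}(m).
\end{equation}
If $Q$ is not Dynkin and $m\geq1$, then \eqref{eq:duality} gives
\[
p_Q(m)=u_Q(m)+(1+x)z_Q(m-1),\qquad z_Q(j)=\dim\HH^0(\Lambda,\theta^j).
\]
For wild $Q$ and $m\gg0$, Lemma~\ref{lem:HH0} yields $p_Q(m)=u_Q(m)$.

For Euclidean $Q$, the algebra $\Lambda$ is the endomorphism algebra of a tilting bundle on a weighted projective line \cite{GL}. The weights $(p_1,p_2,p_3)$ are $(1,p,q)$, $(2,2,p)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and they determine $Q$ up to $\approx$. We have $n_Q=\sum p_i-1$, and we put $\alpha_Q=\sum1/p_i-1>0$.

\begin{lem}\label{lem:euclid}
For Euclidean $Q$ and $j\gg0$ we have $z_Q(j)=1-j+\sum_i\lfloor j/p_i\rfloor$. The pair $(\alpha_Q,n_Q)$ determines $Q$ up to $\approx$.
\end{lem}
\begin{proof}
On coherent sheaves $\tau$ is the twist by the dualizing element $\vec\omega$. A bimodule map $\Lambda\to\theta^j$ gives a natural transformation $\mathrm{id}\to\tau^{-j}$, and it is recovered as the value at the tilting bundle. On each line bundle such a transformation is multiplication by an element of degree $-j\vec\omega$ in the coordinate ring. This element does not depend on the line bundle, because the ring is a graded domain and any two line bundles map nontrivially to a third. As line bundles generate, the transformation is multiplication by this element. Conversely, every such element gives a bimodule map. So $z_Q(j)=\dim H^0(\mathcal O(-j\vec\omega))$, which is the stated number \cite{GL}.

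For weights $(1,p,q)$ the pair $(\alpha_Q,n_Q)$ determines $p+q$ and $pq$, and $\alpha_Qn_Q\geq4$. The other pairs are $(1/p,p+3)$ for $p\geq2$, $(1/6,7)$, $(1/12,8)$ and $(1/30,9)$. They are distinct and satisfy $\alpha_Qn_Q<4$.
\end{proof}

\begin{prop}\label{prop:tame}
Derived equivalent reduced products have the same number of factors, and their Dynkin and Euclidean factors agree up to order and $\approx$. The product $w(m)$ of the $u_Q(m)$ over the wild factors is the same on both sides for $m\gg0$.
\end{prop}
\begin{proof}
For Dynkin quivers a power of $\theta$ is a shift of $\Lambda$ \cite[Theorem~4.1]{MY}. Choose $N$ such that $\theta^N$ is a shift for all Dynkin factors, and such that the Euclidean factors have $N$-periodic $u_Q$ and weights dividing $N$. For large $m\equiv r\pmod N$, the left side of \eqref{eq:HS} is a power of $x$ times
\[
F_r(x)\,G_r(m,x)\,w(m),\qquad G_r=\prod_{Q\text{ Euclidean}}\big(u_Q(r)+(1+x)(\alpha_Qm+\beta_{Q,r})\big).
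\]
Here the Dynkin contribution $F_r$ is a polynomial with nonnegative coefficients and $F_r(0)\neq0$, and $\beta_{Q,0}=-1$ by Lemma~\ref{lem:euclid}. Comparing lowest powers of $x$, we get $F_rG_rw=F'_rG'_rw'$.

At $x=1$ this shows that $w(m)/w'(m)$ is a rational function of $m$ on each residue class. By (W1) it also has the form $c^m(1+O(q^m))$ with $c>0$ and $0<q<1$. So it equals $1$, and $F_rG_r=F'_rG'_r$ as polynomials in $m$ and $x$.

The roots of $F_0G_0$, as a polynomial in $m$ over $\mathbb Q(x)$, are $(1-n_Q/(1+x))/\alpha_Q$. By Lemma~\ref{lem:euclid} the Euclidean factors agree. Hence $F_r=F'_r$ for all $r$. Setting $x=-1$ and using Lemma~\ref{lem:dynkin}, we see that the Dynkin factors agree. Finally \eqref{eq:HS} gives $n=n'$.
\end{proof}

\begin{lem}\label{lem:stars}
A finite family of wild trees $Q_i$ with one branching point each is determined, up to order and $\approx$, by the numbers $\prod_iu_{Q_i}(m)$ for $m\gg0$.
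\end{lem}
\begin{proof}
For a tree, the eigenvalues $\mu$ of $\Phi$ and $\nu$ of the adjacency matrix are related by $\mu+\mu^{-1}+2=\nu^2$ \cite{AC}. Deleting the branching point leaves a union of paths, so by interlacing only one $\nu$ exceeds $2$. Thus all eigenvalues of $\Phi$ except $\rho^{\pm1}$ have modulus one.

The given power sums determine the multiset of eigenvalues of $\bigotimes\Phi_i$. Their moduli determine the entire function
\[
s\mapsto\prod_i\big(\rho_i^s+\rho_i^{-s}+n_{Q_i}-2\big).
\]
Since $n_{Q_i}\geq6$, the zeros of the $i$-th factor are
\[
\frac{\pm\operatorname{arcosh}(n_{Q_i}/2-1)+(2l+1)\pi\sqrt{-1}}{\log\rho_i},\qquad l\in\bZ.
\]
A zero of the product with least positive imaginary part therefore reveals the pair $(\rho_i,n_{Q_i})$ of one factor. Dividing by that factor and repeating, we find all the pairs. By a theorem of Oliveira, Stevanovi\'c and Trevisan \cite{OST}, a tree with one branching point is determined by its number of vertices and its largest adjacency eigenvalue, which here is $\rho_i^{1/2}+\rho_i^{-1/2}$.
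\end{proof}

\section{Abstract tilting theory for products}\label{sec:main}

\begin{thm}\label{thm:invariants}
Let $A$ and $A'$ be reduced products of quivers which are derived equivalent over some field.
\begin{enumerate}
\item They have the same number of factors. The factors which are not wild trees agree up to order and reflections, and each independent wild tree of $A$ occurs in $A'$ up to reflections.
\item If, in both $A$ and $A'$, every wild tree factor has a single branching point or is independent, then all factors agree up to order and reflections.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:finite} we are in the situation of \S\ref{sec:link}. Part (1) combines Propositions~\ref{prop:tame} and~\ref{prop:linked} with Theorems~\ref{thm:cycles} and~\ref{thm:independent}. For (2), cancel all linked pairs from $w(m)=w'(m)$. This is possible since $u_Q(m)>0$ for wild $Q$ and $m\gg0$. The remaining wild factors are trees with one branching point, and Lemma~\ref{lem:stars} applies.
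\end{proof}

The \textbf{reduction} of a product of quivers is obtained by replacing each factor of type $D_4,E_6,E_8$ according to \eqref{eq:ADE}.

\begin{thm}\label{thm:main}
Let $A$ and $A'$ be finite products of quivers, in each of which every wild tree factor has a single branching point or is independent. The following are equivalent.
\begin{enumerate}
\item $A$ and $A'$ are strongly stably equivalent.
\item $kA$ and $kA'$ are derived equivalent for some field $k$.
\item The reductions of $A$ and $A'$ have the same factors up to order and reflections.
\end{enumerate}
If $A$ has at most one wild tree factor, this holds for every product of quivers $A'$.
\end{thm}
\begin{proof}
The derivator of complexes over a prime field shows that (1) implies (2). By Proposition~\ref{prop:ADE}, a product is strongly stably equivalent to its reduction, and hence derived equivalent to it over every field. So (2) implies (3) by Theorem~\ref{thm:invariants}, and (3) implies (1) by the results of \cite{GS1,GS3} recalled in \S\ref{sec:review}. For the last statement, note that (2) forces $A$ and $A'$ to have equally many wild tree factors, and that a single one is independent.
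\end{proof}

\begin{cor}
Consider the strong stable equivalence classes of finite products of quivers, where wild trees with more than one branching point are not allowed as factors. They form a free commutative monoid on the reflection classes of the allowed quivers other than $D_4,E_6,E_8$.\qed
\end{cor}

\begin{cor}
A quiver is strongly stably equivalent to a product of two or more quivers if and only if it has type $D_4$, $E_6$ or $E_8$.
\end{cor}
\begin{proof}
Combine Proposition~\ref{prop:ADE} with the count of factors in Theorem~\ref{thm:invariants}.
\end{proof}

\begin{rmk}\label{rmk:open}
One would like Theorem~\ref{thm:main} to hold for all products of quivers. We have neither a proof nor a counterexample. A counterexample must contain a wild tree with at least two branching points whose growth number depends multiplicatively on those of the other wild tree factors. A typical undecided case is $T\times T$ against $T'\times T'$ for non-isomorphic cospectral wild trees $T,T'$. Trees have no essential gradings, so \S\ref{sec:link} cannot separate two trees with the same growth number, and the invariants of \S\ref{sec:HH} see only their spectra.
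\end{rmk}

\end{document}
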